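# Super-stable sets of superattracting skew products are always laminations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(z,w)=(z^d,w^c+zh(z,w))$ with $2\le c<d$. Dujardin, Favre and Ruggiero proved that if no critical branch of $f$ lies in the super-stable set, then the invariant current is a uniformly laminar average of analytic curves. We remove this hypothesis. The current is always uniformly laminar off the origin, and it is, in a unique way, an average of curves and solenoids. A necessary and sufficient condition on the critical orbits decides whether solenoids are absent, present with zero mass, or present with full mass. We also prove that $f$ has a convergent normal form polynomial in $w$, and we construct germs with a recurrent non-periodic critical branch.

## 1. Introduction

### 1.1 Setting

Fix integers $2\le c<d$ and a holomorphic germ
$$f(z,w)=(z^d,P(z,w)),\qquad P(z,w)=w^c+zh(z,w).\tag{1}$$
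Near $0$, the limit $g=\lim c^{-n}\log\|f^n\|$ is plurisubharmonic ([FJ], [DFR, Theorem 7.1]). The *invariant current* is $T=dd^cg$, normalized so that $dd^c\log|w|=[w=0]$. The *super-stable set* is $W=\{g=-\infty\}$.

Let $\mathbb L$ be the field of formal series $\phi=\sum a_\beta z^\beta$ with complex coefficients and rational exponents, only finitely many of which lie below any given bound. An *exponent of $\phi$* is a $\beta$ with $a_\beta\neq0$, and $v(\phi)$ is the least one. The field $\mathbb L$ is complete and algebraically closed. It has automorphisms
$$\tau(z^\beta)=z^{\beta/d},\qquad \sigma(z^\beta)=\exp(2\pi i\beta)\,z^\beta .$$
The germ $f$ acts on $\{v>0\}$ by $F\phi=\tau(P(z,\phi))$, and
$$F\circ\sigma=\sigma^d\circ F.\tag{2}$$

Put $K=\{\phi: v(\phi)>0,\ v(F^n\phi)\not\to0\}$. By [DFR, §3], $K$ is a point or a Cantor set. For $\phi\in K$, the measures $c^{-n}\sum_{F^n\psi=\phi}\delta_\psi$ converge to a probability measure $\mu$ independent of $\phi$. Preimages are always counted with multiplicity.

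The powers of $\sigma$ extend to an isometric action of the Galois group $\widehat{\mathbb Z}$. Let $\mathcal K=K/\widehat{\mathbb Z}$, and let $\mu_{\rm na}$ be the image of $\mu$. By (2), $F$ descends to $\mathcal K$.

For an orbit $x\in\mathcal K$, let $\lambda_x$ be its invariant probability measure and let $m(x)$ be its cardinality, called the *multiplicity*. We have $m(x)<\infty$ exactly when $x$ consists of Puiseux series. In that case $x$ defines an irreducible formal curve $C(x)$.

The *local degree* $\deg\phi$ is the order of vanishing of $P(z,w)-P(z,\phi)$ at $w=\phi$. It is constant on Galois orbits. A point is *critical* if its local degree is at least $2$. A point $x\in\mathcal K$ is *recurrent* if it lies in the closure of $\{F^nx:n\ge1\}$. Periodic points are recurrent.

### 1.2 Previous results

Cantor bouquets of analytic curves were found in special cases by Yamagishi [Y] and Gignac [G]. The strongest general result I know is the main theorem of [DFR].

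**Theorem** (Dujardin–Favre–Ruggiero [DFR, Theorem 8.2]). *Suppose that $\mathcal K$ contains no critical point. Then $m$ is bounded on $\mathcal K$, the series in $K$ converge on a common disc, $T$ is uniformly laminar off the origin, and*
$$T=\int_{\mathcal K}\frac{[C(x)]}{m(x)}\,d\mu_{\rm na}(x).\tag{3}$$

Here *uniformly laminar* means locally an integral of pairwise disjoint holomorphic graphs.

Let $\mathcal C^+$ be the set of critical points whose local degree does not divide $d$. The same paper shows that $m$ is bounded if no orbit starting in $\mathcal C^+$ accumulates on $\mathcal C^+$. It also shows that $m$ is unbounded if $K$ is not a point and $\mathcal C^+$ contains a fixed point. It leaves five problems open:

- Do all series in $K$ converge absolutely on a common disc (Question 8.3)?
- When does $\{m<\infty\}$ have zero or full measure (Question 5.3)?
- Does accumulation of $\mathcal C^+$ on itself force unbounded multiplicity (Question 5.4)?
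- Is $f$ analytically, and not just formally, conjugate to a map polynomial in $w$ (Question 6.4)?
- Can $\mathcal C^+$ contain a recurrent non-periodic point (Introduction)?

### 1.3 New results

We extend the theorem above to every germ (1) and settle all five problems.

**Theorem A.** *Let $f$ be any germ (1). There is a bidisc $U=\mathbb D_r\times\mathbb D_\rho$ in which the following hold, with $\mathbb H=\{\operatorname{Re}s<\log r\}$.*

1. *Every $\phi=\sum a_\beta z^\beta\in K$ satisfies $\sum|a_\beta|r^\beta<\rho$. So $\phi(s)=\sum a_\beta\exp(\beta s)$ is holomorphic on $\mathbb H$.*
2. *The graphs $\Gamma_\phi\subset\mathbb H\times\mathbb D_\rho$, $\phi\in K$, are pairwise disjoint. The map $(s,\phi)\mapsto(\exp s,\phi(s))$ induces a homeomorphism*
$$(\mathbb H\times K)\big/\big((s+2\pi i,\phi)\sim(s,\sigma\phi)\big)\longrightarrow W\setminus\{0\}$$
*that conjugates $(s,\phi)\mapsto(d\cdot s,F\phi)$ to $f$. The irreducible analytic curve germs at $0$ contained in $W$ are exactly the $C(x)$ with $m(x)<\infty$.*
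3. *For each $x\in\mathcal K$, the current $\int[\Gamma_\phi]\,d\lambda_x(\phi)$ descends and extends to a positive closed current $T_x$ on $U$, supported in $W$. If $m(x)<\infty$, then $T_x=[C(x)]/m(x)$. We have*
$$T=\int_{\mathcal K}T_x\,d\mu_{\rm na}(x),$$
*and $T$ is uniformly laminar off the origin.*
4. *Every positive closed $(1,1)$-current on $U$ supported in $W$ equals $\int T_x\,d\nu(x)$ for a unique finite positive measure $\nu$ on $\mathcal K$.*

If $m(x)=\infty$, then $\sigma$ acts on $x$ as an adding machine. The support of $T_x$ minus the origin is then a solenoid, whose leaves are dense copies of $\mathbb H$. The next theorem says exactly when solenoids occur. Consider two conditions.

- **(R)** Some recurrent critical point of $\mathcal K$ has local degree divisible by a prime that does not divide $d$.
- **(P)** Some cycle $x_0,\dots,x_{q-1}$ of $F$ in $\mathcal K$ satisfies $\deg x_0\cdots\deg x_{q-1}\nmid d^{\,q}$.

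**Theorem B.** *Suppose that $K$ is not a point (otherwise $m=1$).*

- **Type I.** *If neither (R) nor (P) holds, then $m$ is bounded on $\mathcal K$.*
- **Type II.** *If (P) holds and (R) fails, then $m<\infty$ $\mu_{\rm na}$-almost everywhere.*
- **Type III.** *If (R) holds, then $m=\infty$ $\mu_{\rm na}$-almost everywhere.*

*In types II and III, $\{m=\infty\}$ is a dense $G_\delta$, and $m$ takes arbitrarily large finite values. All three types occur.*

Thus the full conclusion of the Dujardin–Favre–Ruggiero theorem holds exactly in type I, and formula (3) holds exactly in types I and II. In type III, $T$ gives no mass to the union of all the curves $C(x)$.

Theorem B also corrects [DFR, Theorem 5.1], as stated in the arXiv version. That statement asserts unbounded multiplicity whenever $K$ is not a point and $\mathcal C^+$ contains a periodic point. Its proof reduces to a fixed point, but passing to an iterate changes $\mathcal C^+$. Example 6.2 is a counterexample of period two.

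**Theorem C.** *Every germ (1) is conjugate, by a biholomorphic germ $\Phi=(z,w+\varphi)$ with $\varphi\in z\mathbb C\{z,w\}$, to a map $\big(z^d,\;w^c+\sum_{j\le c-2}a_j(z)w^j\big)$ with $a_j\in z\mathbb C\{z\}$.*

**Theorem D.** *Let $e\ge2$ and $c=e+1<d$. Suppose that $d\equiv1\pmod e$ or that $e\mid d^2$. Then some holomorphic germ (1) has exactly one critical point in $\mathcal K$, and this point is recurrent, non-periodic and of local degree $e$.*

For $(e,d)=(2,5)$ and $(4,6)$ this point belongs to $\mathcal C^+$. The first germ has type III. The second has type I, so Question 5.4 has a negative answer even without periodic critical points.

### 1.4 Methods and credit

The main idea for Theorem A is that a critical orbit inside $W$ stays, by the Schwarz lemma, uniformly away from a curve $w=z^\theta$. All preimages of this curve are therefore unbranched over one fixed punctured disc.

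Several other ingredients adapt known ideas.

- The passage to the limit uses Hurwitz's theorem, as in the $\lambda$-lemma [MSS].
- Recovering a current from its projections is in the spirit of [DDS].
- Reading monodromy from lengths in a tree goes back to Branner–Hubbard [BH]; see also [DP], [Ki]. Trucco [Tr] characterized bounded multiplicity by non-recurrence for ordinary polynomials over Puiseux series.
- Theorem C is a dynamical variant of Levinson's preparation theorem [L].
- The iteration used for Theorem D is modelled on Thurston's pull-back [DH].

## 2. Proof of Theorem C

Use the submultiplicative norm $\|\sum u_{ij}z^iw^j\|=\sum|u_{ij}|r^i\rho^j$. Fix $\rho\le1/2$ such that $\|h\|<\infty$ for small $r$. Let $I$ be the Banach space of series of finite norm that are divisible by $z$. Each $Y\in I$ decomposes uniquely as
$$Y=cw^{c-1}\varphi(z,w)+\sum_{j\le c-2}a_j(z)w^j,\qquad \|Y\|=c\rho^{c-1}\|\varphi\|+\sum_j\rho^j\|a_j\|.$$
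Define $N(Y)\in I$ by
$$(w+\varphi)^c+\sum_j a_j\,(w+\varphi)^j=w^c+Y+N(Y).$$
Then $N(Y)$ is a polynomial in $w,\varphi,a_j$ whose terms all have degree at least $2$ in $(\varphi,a_j)$. So there is an $\varepsilon>0$, depending only on $c$ and $\rho$, such that $N$ is $\frac14$-Lipschitz on $\{\|Y\|\le\varepsilon\}$.

The conjugacy equation is $P+\varphi\circ f=w^c+Y+N(Y)$, that is,
$$Y=zh+\varphi\circ f-N(Y).\tag{4}$$
Choose $r<1$ so small that $\|zh\|\le\min(\varepsilon,\rho)/2$ and $r^{d-1}\le c\rho^{c-1}/4$. Then $\|P\|\le\rho$. Since $z$ divides $\varphi$,
$$\|\varphi\circ f\|\le r^{d-1}\|\varphi\|\le\|Y\|/4 .$$
The map $Y\mapsto\varphi\circ f$ is linear. Hence the right side of (4) is a $\frac12$-contraction of the ball $\{\|Y\|\le\varepsilon\}$ into itself. Its fixed point gives $\Phi$, which is invertible near $0$ because $z\mid\varphi$. ∎

**Reduction to the polynomial case.** The map $\phi\mapsto\phi+\varphi(z,\phi)$ is an isometry of $\{v>0\}$. It commutes with $\sigma$, preserves $\min(v,1)$, and conjugates the two maps $F$. So it respects $K$, $\mu$, $m$ and local degrees. The map $\Phi$ also respects $g$.

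For maps polynomial in $w$, we will prove Theorem A on $\mathbb D_r\times\mathbb C$ for all small $r$. We will also show that $\sup_K\sum|a_\beta|r^\beta\to0$ as $r\to0$. Since $\sum|a_\beta|r^\beta$ is a submultiplicative norm, this property survives substitution into $\Phi^{-1}$. For $\rho$ small and then $r$ small, $\Phi(U)$ contains the whole super-stable set of the normal form over $\mathbb D_r$. So Theorem A transfers to $f$.

From now on we therefore assume
$$P=w^c+\sum_{j<c}a_j(z)w^j,\qquad a_j\in z\mathbb C\{z\}.$$

## 3. Discs in $\mathbb L$

Now $F$ is defined on all of $\mathbb L$, and
$$v(F\phi)=\tfrac cd\,v(\phi)\quad\text{whenever } v(\phi)<1/c.\tag{5}$$
Hence $K=\{\phi: v(F^n\phi)\ge1/c\text{ for all }n\ge0\}$ and $F^{-1}K=K$.

The critical points are the roots of $\partial_wP$. They are convergent Puiseux series with $v>0$. By (5), those numbers $v(F^n\gamma)$, with $\gamma$ critical, that lie in $(0,1/c)$ form finitely many geometric sequences. **Fix a rational $\theta\in(0,1/c)$ different from all of them.** Let $b$ be its denominator, and put $t_n=\theta(d/c)^n$.

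A *disc* is a set $D=D(\phi,t)=\{\psi:v(\psi-\phi)\ge t\}$ with $t\in\mathbb Q$. Its *depth* is $t(D)=t$. Two discs are nested or disjoint. We use the following standard facts; see [Tr, §2].

- **(D1)** $F(D)$ is a disc, and all its points have the same number $\deg D$ of preimages in $D$. Moreover $\deg D-1=\sum_{\gamma\in D}(\deg\gamma-1)$.
- **(D2)** The preimage of a disc is a finite disjoint union of discs, called its *components*. Each maps onto the disc, and their degrees add up to $c$.
- **(D3)** The function $t\mapsto t(F(D(\phi,t)))$ is continuous and piecewise affine, with left slope $\deg D(\phi,t)/d$. Also $t(FD)\le\frac cd\,t(D)$.

These follow from Newton polygons. If $P(z,\phi+u)=\sum\alpha_ku^k$, then $d\cdot t(FD)=\min_{k\ge1}(v(\alpha_k)+kt)$, and $\deg D$ is the largest minimizing $k$. The inequality in (D3) uses $\alpha_c=1$.

Let $D_0=D(0,\theta)$. By (5), $F^{-1}D_0\subset D_0$ and $K=\bigcap_nF^{-n}D_0$. The components of $F^{-n}D_0$ are the *discs of level $n$*. There are at most $c^n$ of them, and each has depth at least $t_n$. Each contains a disc of level $n+1$, so it meets $K$. By (2), $\sigma$ permutes them.

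A disc $B$ of level $n$ has $\mu(B)=c^{-n}\deg(F^n|_B)$. Hence $\mu$ is $\sigma$-invariant, and for Borel functions $\chi$ bounded above,
$$\int\chi\,d\mu=\frac1c\int\sum_{F\psi=\phi}\chi(\psi)\,d\mu(\phi).\tag{6}$$
Indeed, (6) holds for the indicators of discs of level $\geq 1$, and these generate the Borel sets of $K$. In particular $\mu$ is $F$-invariant.

Put $E_n=F^{-n}(z^\theta)$ and $X=K\cup\bigcup_nE_n\subset D_0$. Every disc of level $n$ meets $E_n$.

**Lemma 3.1.** *Every $\phi\in X$ has at most $b\,d^k$ exponents smaller than $t_k$.*

*Proof.* It suffices to find an integer $1\le M\le bc^k$ with $v(\sigma^M\phi-\phi)\ge t_k$. The exponents below $t_k$ are then positive elements of $\frac1M\mathbb Z$, so there are at most $Mt_k\le bd^k$ of them.

If $\phi$ lies in a disc of level $k$, let $M\le c^k$ be the period of that disc under $\sigma$. Otherwise $\phi\in E_n$ with $n<k$. By (2), $\sigma^b$ permutes $E_n$, so $\phi$ has period at most $bc^n$ under $\sigma$. ∎

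## 4. Proof of Theorem A

Write $z=\exp s$ and $f^n(z,w)=(z_n,w_n)=(z^{d^n},P_n(z,w))$. Then $F^n\phi=\tau^n(P_n(z,\phi))$.

### Step 1. The critical orbits avoid $|w|=|z|^\theta$

Choose $C$ and $r_1<1$ such that $Cr_1\le1/4$ and, for $|z|<r_1$:

- $\sum_j|a_j(z)|\le C|z|$;
- the critical points converge and are bounded by $1/2$.

Then $f$ maps $\mathbb D_{r_1}\times\overline{\mathbb D}_{1/2}$ into itself. Take $r$ with $r^{1-c\theta}\le r_1$ and $r^\theta\le1/4$, and set
$$\Omega=\{0<|z|<r,\ |w|\ge|z|^\theta\}.$$
On $\Omega$ we have $|P-w^c|\le C|z|\max(1,|w|^c)\le|w|^c/4$. So $|P|\ge\frac12|z|^{c\theta}\ge2|z|^{d\theta}$ there, and
$$f(\Omega)\subset\Omega\cap\{|w|\ge2|z|^\theta\}.\tag{7}$$

We claim that, after decreasing $r$,
$$|P_n(z,\gamma(s))|\ne|z|^{\theta d^n}\quad\text{for all critical }\gamma,\ n\ge0,\ s\in\mathbb H.\tag{8}$$
The Puiseux series $P_n(z,\gamma)$ converges for $|z|<r_1$, is bounded by $1$, and has valuation $d^nv(F^n\gamma)$.

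Suppose $\gamma\in K$. Then this valuation is at least $d^n/c$. The Schwarz lemma, applied in a root of $z$, gives
$$|P_n(z,\gamma(s))|\le(|z|/r_1)^{d^n/c}<|z|^{\theta d^n}\qquad(0<|z|<r).$$

Suppose $\gamma\notin K$, and choose $k$ with $v(F^k\gamma)<\theta$. Since $v(F^n\gamma)\ne\theta$ for all $n$, we can decrease $r$ so that (8) holds for $n\le k$ and $f^k(z,\gamma(s))\in\Omega$. Then (7) gives (8) for $n>k$. There are finitely many critical points, so the claim follows.

### Step 2. The elements of $E_n$ are disjoint graphs

The polynomial $R_n(s,w)=P_n(\exp s,w)-\exp(\theta d^ns)$ is monic of degree $c^n$ in $w$. Suppose it has a multiple root $w$ for some $s\in\mathbb H$. By the chain rule, $w_j=\gamma(s')$ for some $j<n$ and some critical $\gamma$, where $s'=d^js\in\mathbb H$. Then $R_{n-j}(s',\gamma(s'))=0$, which contradicts (8).

Since $\mathbb H$ is simply connected, the roots of $R_n$ are $c^n$ holomorphic functions on $\mathbb H$ with disjoint graphs. By (7) they are bounded by $|z|^\theta$. Translation by $2\pi ib$ permutes them, so each is periodic. Hence each is a Puiseux series converging for $|z|<r$. These series are the roots of $P_n(z,w)-z^{\theta d^n}$ in $\mathbb L$, that is, the elements of $E_n$.

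### Step 3. Convergence and disjointness

By Cauchy's estimates, the coefficients of the elements of $E_n$ satisfy $|a_\beta|\le r^{-\beta}$. For $\phi\in K$, choose $\phi_n\in E_n$ in the disc of level $n$ containing $\phi$. Then $v(\phi-\phi_n)\ge t_n\to\infty$, so the same bound holds for $\phi$.

By Lemma 3.1, for every $\phi\in X$ and every $r'<r$,
$$\sum_{\beta\ge t_n}|a_\beta|\,r'^{\,\beta}\le b\sum_{k\ge n}d^{k+1}(r'/r)^{t_k}.\tag{9}$$
The series on the right converges because $t_k=\theta(d/c)^k$ and $d>c$. For $n=0$ it tends to $0$ with $r'$. This proves assertion 1, once $r$ is replaced by a smaller radius.

By (9), $(s,\phi)\mapsto\phi(s)$ is continuous on $\mathbb H\times X$, and $\phi_n\to\phi$ locally uniformly on $\mathbb H$. In particular
$$|\phi(s)|\le|z|^\theta\qquad(\phi\in K).\tag{10}$$

Let $\phi\ne\psi$ in $K$. For large $n$ we have $\phi_n\ne\psi_n$, so $\phi_n-\psi_n$ has no zero on $\mathbb H$ by Step 2. The limit $\phi-\psi$ is not the zero function, since its leading term dominates as $\operatorname{Re}s\to-\infty$. By Hurwitz's theorem it has no zero. Thus $\Gamma_\phi\cap\Gamma_\psi=\emptyset$.

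### Step 4. The graphs fill $W$

Put $G(s,w)=\int\log|w-\phi(s)|\,d\mu(\phi)$. By absolute convergence, the factorization of $P(z,w)-\tau^{-1}\phi$ in $\mathbb L[w]$ can be evaluated on $\mathbb H$:
$$P(\exp s,w)-\phi(d\cdot s)=\prod_{F\psi=\phi}(w-\psi(s))\qquad(\phi\in K).\tag{11}$$
Together with (6), this gives $G(s,w)=c^{-n}G(d^ns,w_n)$. There are two cases.

- *The orbit of $(z,w)$ meets $\Omega$.* By (7) and (10), for large $n$ we have $|w_n|\ge|z_n|$ and $\big|G(d^ns,w_n)-\log|w_n|\big|\le\log2$. So $g=G$ is finite at this point.
- *The orbit avoids $\Omega$.* Then $|z_n|,|w_n|\le|z|^{\theta d^n}$ and $G(d^ns,w_n)\le\log(2|z|^{\theta d^n})$. So $g=G=-\infty$. This forces $w$ to lie in the compact set $\{\phi(s):\phi\in K\}$.

Conversely, if $w=\phi(s)$ with $\phi\in K$, then $w_n=(F^n\phi)(d^ns)$ by (11). By (7) and (10) we are in the second case. Therefore
$$g(\exp s,w)=\int\log|w-\phi(s)|\,d\mu(\phi),\tag{12}$$
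and the preimage of $W$ in $\mathbb H\times\mathbb C$ is $\widetilde W=\bigsqcup_{\phi\in K}\Gamma_\phi$. Since $g(0,w)=\log|w|$, we also have $W\cap\{z=0\}=\{0\}$.

The map $\mathbb H\times K\to\widetilde W$ is a proper continuous bijection, hence a homeomorphism. Since $\phi(s+2\pi i)=(\sigma\phi)(s)$, it descends to the homeomorphism of assertion 2.

An irreducible analytic curve germ at $0$ in $W$ has a Puiseux parametrization. Its graph over a half-plane is connected, and $K$ is totally disconnected. So this graph lies in a single $\Gamma_\phi$, and the parametrization equals $\phi$. This completes assertion 2.

### Step 5. The currents

Let $\nu$ be a finite positive $\sigma$-invariant measure on $K$. The function $\int\log|w-\phi(s)|\,d\nu(\phi)$ descends to a plurisubharmonic function $G_\nu$ on $\mathbb D_r^*\times\mathbb C$. By (10) it is locally bounded above near $\{z=0\}$, so it extends plurisubharmonically across this line. Near a point $(0,w_0)$ with $w_0\neq0$, it is bounded and pluriharmonic off the line, so the extension is pluriharmonic there.

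Thus $T_\nu=dd^cG_\nu$ is supported in $W$, and its lift to $\mathbb H\times\mathbb C$ is $\int[\Gamma_\phi]\,d\nu$. By Step 3 it is uniformly laminar off the origin.

Set $T_x=T_{\lambda_x}$. If $m(x)<\infty$, then $\prod_{\phi\in x}(w-\phi)$ is the Weierstrass polynomial of $C(x)$, so $T_x=[C(x)]/m(x)$.

A $\sigma$-invariant measure $\nu$ is $\widehat{\mathbb Z}$-invariant. Hence $\nu=\int\lambda_x\,d\bar\nu(x)$, where $\bar\nu$ is its image on $\mathcal K$, and $\nu\mapsto\bar\nu$ is a bijection onto the finite positive measures on $\mathcal K$. It follows that $T_\nu=\int T_x\,d\bar\nu(x)$. By (12), $T=T_\mu$. This proves assertion 3.

### Step 6. There are no other currents

Let $S$ be a positive closed $(1,1)$-current supported in $W$, and let $\widetilde S$ be its lift. Let $A\subset K$ be open and closed. Then $\bigcup_{\phi\in A}\Gamma_\phi$ is open and closed in $\widetilde W$, so the restriction of $\widetilde S$ to it is a closed current.

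The projection to $\mathbb H$ is proper on $\widetilde W$. The push-forward of this restriction is therefore a closed positive current of degree $0$, that is, a constant $\nu(A)\ge0$. The function $\nu$ is finitely additive, so by compactness it extends to a Borel measure on $K$. It is $\sigma$-invariant because $\widetilde S$ is $2\pi i$-periodic. Applied to a current $T_{\nu'}$, this construction returns $\nu'$, which proves uniqueness.

Let $R=\widetilde S-\int[\Gamma_\phi]\,d\nu$. The wedge product of either term with $\frac i2\,\mathrm ds\wedge \mathrm d\bar s$ is the measure $\text{area}\otimes\nu$ on $\widetilde W\cong\mathbb H\times K$. So the coefficient $R_{w\bar w}$ vanishes. Since $R$ is closed,
$$\partial_wR_{s\bar w}=\partial_sR_{w\bar w}=0,\qquad \partial_wR_{s\bar s}=\partial_sR_{w\bar s}.$$
A distribution that is killed by $\partial_w$ and vanishes for $|w|>1$ is zero. So $R_{s\bar w}=0$. Then $R_{w\bar s}=0$ because $R$ is real, and finally $R_{s\bar s}=0$.

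Thus $S=T_\nu$ off the origin. Positive closed $(1,1)$-currents in $\mathbb C^2$ give no mass to points, so $S=T_\nu$. ∎

## 5. Proof of Theorem B

We write $m(\phi)$ for the multiplicity of the orbit of $\phi$, and $\operatorname{ord}_p$ for the $p$-adic valuation on $\mathbb Q$.

### 5.1 Forks and their lengths

A *fork* is a disc $D(\phi,v(\phi-\psi))$ with $\phi\ne\psi$ in $K$. Equivalently, it is a disc $D$ meeting $K$ such that no smaller disc contains $D\cap K$. The smallest disc $\Delta$ containing $K$ is the largest fork. By compactness of $K$, only finitely many forks have depth below a given bound.

Since $F(D\cap K)=F(D)\cap K$, every component of the preimage of a fork is a fork. In particular, each point of $K$ lies in forks of arbitrarily large depth.

Each fork $D\ne\Delta$ has a *parent* $D^+$, the smallest fork strictly containing it. Put
$$\ell(D)=t(D)-t(D^+)\in\mathbb Q_{>0}.$$
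The children of a fork $E$ form a disjoint open cover of $E\cap K$, so they are finite in number. A critical point outside $K$ lies in only finitely many forks.

For $x,y\in\mathcal K$ put $v(x,y)=\max\{v(\phi-\psi):\phi\in x,\ \psi\in y\}$. Let $\Lambda\subset K$ consist of the critical points in $K$ and the representatives of all points on cycles of $\mathcal K$ that contain a critical point. These are Puiseux series, so $\Lambda$ is finite.

Call a fork *deep* if its depth is at least $t_*$. By the preceding remarks we can fix $t_*>0$ so large that:

- **(a)** every deep fork has a parent, and this parent contains no critical point outside $K$;
- **(b)** every deep fork contains at most one point of $\Lambda$;
- **(c)** $v(x,F^kx)<t_*$ for all $k\ge1$, if $x\in\mathcal K$ is critical and not recurrent;
- **(d)** $v(x,F^kx)<t_*$ for $1\le k\le c^2$, if $x\in\mathcal K$ is critical and not periodic.

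By (D3), the components of the preimage of a deep fork are deep.

**Lemma 5.1.** *If $D$ is deep, then $FD$ is a fork other than $\Delta$, and $\ell(D)=\dfrac{d}{\deg D}\,\ell(FD)$.*

*Proof.* Let $E$ be $D$ or $D^+$. Suppose that a disc $E'\subsetneq FE$ contains $FE\cap K$. The components of $F^{-1}E'$ that meet $E$ are proper subdiscs of $E$, and they cover $E\cap K$. So there are $k\ge2$ of them.

Their degrees add up to $\deg E$. By (D1) they contain $\deg E-k$ critical points counted with multiplicity, whereas $E$ contains $\deg E-1$. So $E$ contains a critical point outside $K$, contrary to (a).

Hence $FD\subsetneq F(D^+)$ are forks. A fork strictly between them would pull back to a fork strictly between $D$ and $D^+$. So $F(D^+)=(FD)^+$.

Every disc $E$ with $D\subset E\subsetneq D^+$ satisfies $E\cap K=D\cap K$. By (a) and (D1), $\deg E=\deg D$. Now (D3) gives the formula. ∎

For a fork $D$, let $n(D)$ be the least $n\ge0$ such that $F^nD$ is not deep. It is finite by (D3). Put
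$$\omega(D)=\prod_{0\le j<n(D)}\frac d{\deg F^jD}.$$
By Lemma 5.1, the ratio $\ell(D)/\omega(D)=\ell(F^{n(D)}D)$ takes only finitely many values, all positive and rational.

**Lemma 5.2.**

1. *Suppose the numbers $\omega(D)$, for the forks $D$ containing $\phi\in K$, have a common denominator $M_0$. Then $m(\phi)$ is bounded in terms of $M_0$ and $f$.*
2. *Suppose $\operatorname{ord}_p\omega(D)$ is not bounded below on the set of forks. Then $\operatorname{ord}_p\beta$ is not bounded below on the set of exponents $\beta$ of elements of $K$.*

*Proof.* (1) The depth of a fork containing $\phi$ is $t(\Delta)$ plus a sum of lengths of such forks. So all these depths lie in $\frac1M\mathbb Z$, for some $M$ depending only on $M_0$ and $f$. If $\sigma^M\phi\ne\phi$, then $v(\sigma^M\phi-\phi)$ is one of these depths. But it is also the least exponent of $\phi$ outside $\frac1M\mathbb Z$, a contradiction.

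(2) The depth $v(\phi-\psi)$ of a fork is an exponent of $\phi$ or of $\psi$, and $\ell(D)$ is a difference of two such depths. ∎

Say that $D$ *visits* $x\in\mathcal K$ at time $j$ if $0\le j<n(D)$ and $F^jD$ meets $x$. By (b), $\deg F^jD=\deg x$ if $D$ visits a critical point $x$ at time $j$. At all other times $j<n(D)$, the degree is $1$.

If $D$ visits $x$ at times $j$ and $j+k$, then $F^{j+k}D$ meets both $x$ and $F^kx$, so $v(x,F^kx)\ge t_*$. Conditions (b)–(d) therefore give three rules.

- **(V1)** A non-recurrent critical point is visited at most once.
- **(V2)** Two visits to the same non-periodic critical point are more than $c^2$ steps apart.
- **(V3)** If $D$ visits a periodic critical point $x$ at time $j$, then $\deg F^{j+k}D=\deg F^kx$ for $0\le k<n(D)-j$.

### 5.2 Upper bounds

Assume that (R) fails. There are fewer than $c$ critical points, and every degree has $\operatorname{ord}_p\le c$. If $p\nmid d$, only non-recurrent critical points affect $\operatorname{ord}_p\omega(D)$. So $\operatorname{ord}_p\omega(D)\ge-c^2$ by (V1). If $p>c$, then $\operatorname{ord}_p\omega(D)\ge0$. It remains to bound $\operatorname{ord}_p\omega(D)$ from below for the primes $p\mid d$.

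**Type I.** Assume that (P) fails too. Let $j_0$ be the first time $D$ visits a periodic critical point, or $j_0=n(D)$ if there is none.

By (V3), the factors of $\omega(D)$ with $j\ge j_0$ follow a critical cycle. Each full period contributes an integer, so their product has bounded denominator.

By (V2), there are at most $c(j_0/c^2+1)$ critical visits before time $j_0$. So for $p\mid d$, the product of the factors with $j<j_0$ has
$$\operatorname{ord}_p\ \ge\ j_0-c^2(j_0/c^2+1)=-c^2 .$$
Thus all the $\omega(D)$ have a common denominator, and $m$ is bounded by Lemma 5.2(1).

**Type II.** Choose $N$ such that there are at least two discs of level $N$. Then $F^N$ has degree at most $c^N-1$ on each disc of level $\ge N$. So every disc $B$ of level $k$ satisfies $\mu(B)\le(1-c^{-N})^{\lfloor k/N\rfloor}$.

Let $V_k$ be the union of the discs of level $k$ that contain a critical point. These sets decrease, and $\mu(V_k)$ decays exponentially. Since $\mu$ is invariant, the Borel–Cantelli lemma shows that for almost every $\phi$ there is a $j_1$ with
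$$F^j\phi\notin V_{\lceil j/c\rceil}\qquad(j\ge j_1).$$

Let $D$ be a fork containing such a $\phi$, and put $n=n(D)$. Suppose $D$ visits a critical point at a time $j\ge j_1$. Since $F^nD\subset\Delta\subset D_0$, the disc $F^jD$ lies in a disc of level $n-j$. So $F^j\phi\in V_{n-j}$, which forces $1\le n-j<j/c<n/c$.

Hence $D$ makes at most $j_1+n/c$ critical visits. For $p\mid d$ we get
$$\operatorname{ord}_p\omega(D)\ge n-c(j_1+n/c)=-cj_1 .$$
By Lemma 5.2(1), $m(\phi)<\infty$.

### 5.3 Lower bounds

**(P) implies that $m$ is unbounded.** The cycle in (P) contains a critical point; let $\gamma$ represent it. Choose $p$ with $\operatorname{ord}_p(d^q/\prod\deg x_i)<0$. Take a deep fork containing $F^k\gamma$, and let $D$ be the component of its $F^k$-preimage that contains $\gamma$. Then $n(D)>k$. By (V3), $\operatorname{ord}_p\omega(D)\to-\infty$ as $k\to\infty$. Now apply Lemma 5.2(2).

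**Type III.** Let $x$ be a recurrent critical point, and let $p$ be a prime with $p\mid\deg x$ and $p\nmid d$. Fix $\gamma\in x$. We construct deep forks $D_k\ni\gamma$ that visit $x$ at least $k$ times.

Let $D_1$ be any deep fork containing $\gamma$. Given $D_k$, recurrence provides $n\ge1$ and $i\in\mathbb Z$ with $F^n\gamma\in\sigma^iD_k$. Let $D_{k+1}$ be the component of $F^{-n}(\sigma^iD_k)$ containing $\gamma$. This fork and its first $n$ images are deep. By (2), $\sigma^iD_k$ makes the same visits as $D_k$. Counting time $0$, the fork $D_{k+1}$ visits $x$ at least $k+1$ times.

Thus $\operatorname{ord}_p\omega(D_k)\le-k$. By Lemma 5.2(2), for each $k\ge0$ the closed set
$$Z_k=\{\phi\in K:\ \operatorname{ord}_p\beta\ge-k\text{ for all exponents }\beta\text{ of }\phi\}$$
is a proper subset of $K$. Since $p\nmid d$, we have $F(Z_k)\subset Z_k$.

Choose a disc of some level $N$ that is disjoint from $Z_k$. It contains an $F^N$-preimage of every point of $K$. So a point of $Z_k$ has at most $c^N-1$ such preimages in $Z_k$, and a point outside $Z_k$ has none. Iterating (6) gives
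$$\mu(Z_k)\le(1-c^{-N})\,\mu(Z_k),$$
so $\mu(Z_k)=0$. Every Puiseux series in $K$ lies in some $Z_k$. Hence $m=\infty$ almost everywhere.

**The topological assertions.** In types II and III, $m$ is unbounded. Suppose $\sigma^M$ fixed $B\cap K$ pointwise, for some $M\geq1$ and some disc $B$ of level $n$. By (2), $\sigma^{Md^n}$ would then fix $F^n(B\cap K)=K$ pointwise, which is impossible. So each closed set $K\cap\operatorname{Fix}(\sigma^M)$ is nowhere dense in $K$. By Baire's theorem, $\{m=\infty\}$ is a dense $G_\delta$.

The iterated preimages of a critical point in $K$ are Puiseux series, and they are dense in $K$. So their multiplicities are finite and unbounded. Example 6.1 shows that all three types occur. ∎

## 6. Examples and proof of Theorem D

In this section $c=e+1<d$ and
$$P=w^e(w+p_1(z))+p_0(z),\qquad v(p_1)=\kappa\ge1,\quad v(p_0)\ge d\kappa .$$
The critical points are $0$, of local degree $e$, and $\gamma=-ep_1/c$. We have $v(F\phi)=\frac cd v(\phi)$ whenever $v(\phi)<\kappa$, and $v(F\gamma)=\frac cd\kappa$. So $\gamma\notin K$.

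**Example 6.1.** Let $P=w^e(w+z)$. The point $0$ is fixed, and $-z\in K$. The pairs $(e,d)=(2,4),(4,6),(2,5)$ give types I, II, III respectively.

**Example 6.2.** Let $f=(z^6,\ w^4(w-z-z^2)+z^6)$. Then $F(0)=z$ and $F(z)=0$. Since $4\nmid6$, the periodic critical point $0$ lies in $\mathcal C^+$. But $4\cdot1$ divides $6^2$, so $f$ has type I.

This can also be checked directly. Put
$$A_0=\{\phi\in\mathbb C[[z^{1/4}]]:v(\phi)>1\},\qquad A_1=\{\phi\in\mathbb C[[z^{1/2}]]:v(\phi-z)>1\}.$$
For $\phi\in A_0\cup A_1$, the series $y=\phi(z^6)-z^6$ lies in $\mathbb C[[z^{1/2}]]$. Either $y=0$ or $v(y)$ is an integer $\ge6$. By Hensel's lemma, $w^4(w-z-z^2)=y$ has one root in $A_1$ and four in $A_0$. The iterated preimages of $0$ are dense in $K$, so $m\le4$ on $K$.

We now prove Theorem D. There are two cases:

- **(i)** if $d\equiv1\pmod e$, put $\kappa=1$;
- **(ii)** if $e\mid d^2$, put $\kappa=e$.

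Let $\mathcal O=\mathbb C[[z]]$ and $Q(u)=u^e(1+u)$. For $y\in\mathcal O$ put $Jy=z^\kappa y(z^d)$, so that $v(Jy)=\kappa+d\,v(y)$. A *chain* is a sequence $(u_n)_{n\ge1}$ of nonzero elements of $\mathcal O$ such that
$$Q(u_n)=J(u_{n+1}-u_1)\qquad(n\ge1).\tag{13}$$
This forces $u_n(0)\in\{0,-1\}$.

It suffices to find a chain with $u_1$ convergent and $\sup_nv(u_n)=\infty$. Indeed, set
$$w_n=z^\kappa u_n(z^{d-c}),\qquad P=w^e(w+z^\kappa)+w_1(z^d).$$
Then $P(z,0)=w_1(z^d)$, and (13) gives $P(z,w_n)=w_{n+1}(z^d)$. So $F^n(0)=w_n\ne0$, $v(w_n)\ge1$ and $\sup v(w_n)=\infty$. Hence $0$ lies in $K$ and is recurrent and non-periodic.

We use two consequences of Hensel's lemma.

- **(H1)** Let $u\in\mathcal O$ with $u(0)\in\{0,-1\}$, and let $M>v(u)$ be an integer. Then $Q$ maps $u+z^M\mathcal O$ bijectively onto $Q(u)+z^{M+(e-1)v(u)}\mathcal O$. It adds $(e-1)v(u)$ to the valuations of differences.
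- **(H2)** For $y\in z\mathcal O$, the equation $Q(u)=y$ has a unique solution $A(y)$ with constant term $-1$, and $A$ is an isometry. If $y\ne0$ and $e\mid v(y)$, the equation also has a solution in $\mathcal O$ of valuation $v(y)/e$.

**Lemma 6.3.** *Let $(u_n)$ be an eventually constant sequence in $\mathcal O$ with $u_n(0)\in\{0,-1\}$. Suppose that an integer $M$ satisfies, for all $n$,*
$$v(u_n)<M,\qquad v\big(Q(u_n)-J(u_{n+1}-u_1)\big)\ge eM .$$
*Then some eventually constant chain is congruent to $(u_n)$ modulo $z^M$.*

*Proof.* Suppose $(u_n)$ is constant from index $k$ on. Let $\mathcal X$ be the complete space of sequences $u'\equiv u\pmod{z^M}$ that are constant from index $k$ on. Since $\kappa+dM\ge eM$, (H1) defines a map $\Theta:\mathcal X\to\mathcal X$ by
$$Q((\Theta u')_n)=J(u'_{n+1}-u'_1).$$
If two sequences agree to order $t\ge M$, their images agree to order $\kappa+dt-(e-1)M\geq t+1$. So $\Theta$ is a contraction, and its fixed point is the required chain. ∎

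**Lemma 6.4.** *Let $\eta=e^e/(e+1)^{e+1}$ and $r=\eta/4$. In every eventually constant chain, the coefficient of $z^i$ in $u_1$ has modulus at most $2r^{-i}$.*

*Proof.* Take $M>\max v(u_n)$. The chain is the fixed point of the contraction $\Theta$ above. Call $u'\in\mathcal X$ *$\rho$-good* if:

- its terms converge on $\mathbb D_\rho$ and are bounded by $2$ there;
- any two terms are either identical or different at every point of $\mathbb D_\rho^*$.

The truncation $u^0$ of the chain modulo $z^M$ involves finitely many polynomials, so it is $\rho$-good for some $\rho>0$. We claim that if $u'$ is $\rho$-good, then $u''=\Theta u'$ is $\rho'$-good, where $\rho'=\min(r,\rho^{1/d})$.

The nonzero critical value of $Q$ has modulus $\eta$. So $Q^{-1}(\mathbb D_\eta)$ has two components, both contained in $\mathbb D_2$. The one containing $-1$ maps conformally onto $\mathbb D_\eta$. On the one containing $0$, we have $Q=\zeta^e$ for a conformal coordinate $\zeta$.

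The function $y_n=J(u'_{n+1}-u'_1)$ maps $\mathbb D_{\rho'}$ into $\mathbb D_\eta$. If $u_n(0)=-1$, then $u''_n=A(y_n)$ is therefore holomorphic on $\mathbb D_{\rho'}$.

If $u_n(0)=0$, then $y_n=Q(u''_n)$ is a nonzero series whose order is divisible by $e$. By goodness it has no zero on $\mathbb D_{\rho'}^*$. So its $e$-th roots are holomorphic on $\mathbb D_{\rho'}$, and hence so is $u''_n$.

In both cases $|u''_n|\le2$, and $u''_n$ avoids the critical points of $Q$ on $\mathbb D_{\rho'}^*$. Suppose $u''_i(z_0)=u''_j(z_0)$ with $z_0\in\mathbb D_{\rho'}^*$. Then $u'_{i+1}(z_0^d)=u'_{j+1}(z_0^d)$, so $y_i=y_j$ identically. Since $Q$ is injective near $u''_i(z_0)$, we get $u''_i=u''_j$. This proves the claim.

Hence $\Theta^Nu^0$ is $r$-good for all large $N$. Cauchy's estimates for these sequences pass to the $z$-adic limit. ∎

Call a chain *admissible* if it is eventually constant, its first term and its eventual value have constant term $-1$, and some term has constant term $0$.

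For $a\in\mathcal O$ put $L_ay=A(J(y-a))$, so that $Q(L_ay)=J(y-a)$. We have $v(L_ay-L_ay')=\kappa+d\,v(y-y')$. So $L_a$ has a unique fixed point $\alpha$, and
$$v(L_a^Ny-\alpha)=s_N:=\kappa(1+d+\dots+d^{N-1})\quad\text{whenever } y(0)=0.\tag{14}$$

**Lemma 6.5.** *An admissible chain exists.*

*Proof.* The map $a\mapsto L_a^{e-1}(0)$ is a contraction of $\mathcal O$. Let $a$ be its fixed point, and put $L=L_a$. By (14), $v(J(\alpha-a))=s_e$, which is divisible by $e$ in both cases (i) and (ii). By (H2) there is an $x$ with $Q(x)=J(\alpha-a)$ and $v(x)=R:=s_e/e\ge1$. Consider the sequence
$$a=L^{e-1}0,\ \dots,\ L0,\ x,\ \alpha,\ \alpha,\ \dots$$
It satisfies (13) except at the term $L0$, where the error has valuation $\kappa+dR$. This is at least $e(R+1)$, because $d\ge2e+1$ in case (i) and $\kappa=e$ in case (ii). Apply Lemma 6.3 with $M=R+1$. ∎

**Lemma 6.6.** *Let $u$ be an admissible chain and let $M_0\ge2$. There is an admissible chain $u'$ such that $u'_n\equiv u_n\pmod{z^{M_0}}$ for all $n\le M_0$, and $v(u'_n)\ge M_0$ for some $n$.*

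*Proof.* Put $L=L_{u_1}$. The eventual value of $u$ is the fixed point $\alpha$ of $L$. Choose $k\ge M_0$ with $u_n=\alpha$ for $n\ge k$, and choose $j$ with $u_j(0)=0$.

For large $N$ put $y_k=L^Nu_j$, so that $v(y_k-u_k)=s_N$. By (H1) we can define $y_{k-1},\dots,y_1$ successively, with $Q(y_i)=J(y_{i+1}-u_1)$ and
$$v(y_i-u_i)=\kappa+d\,v(y_{i+1}-u_{i+1})-(e-1)v(u_i)>v(u_i).$$
Thus $v(y_1-u_1)=d^{k-1}s_N+C$, where the integer $C$ does not depend on $N$. Consider $v(J(y_1-u_1))$ modulo $e$.

- In case (i) it is congruent to $1+N+C$.
- In case (ii) it equals $e+d(e+d\,v(y_2-u_2))$, because $v(u_1)=0$. This is divisible by $e$.

So for a suitable large $N$, (H2) gives an $x\ne0$ with $Q(x)=J(y_1-u_1)$ and $v(x)\ge M_0$. Fix this $N$ and consider the sequence
$$u_1,\dots,u_k,\quad L^{N'}x,\dots,Lx,\ x,\quad y_1,\dots,y_{k-1},\quad L^Nu_j,\dots,Lu_j,\quad u_j,u_{j+1},\dots$$
Its terms have valuations bounded independently of $N'$. It satisfies (13) except at index $k$, where the error has valuation $s_{N'+1}$ by (14). Fix $M$ larger than the valuations of all the terms, and take $N'$ with $s_{N'+1}\ge eM$. Lemma 6.3 then gives $u'$. ∎

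*End of the proof of Theorem D.* Start with an admissible chain $u^{(0)}$. Apply Lemma 6.6 repeatedly, with integers $M_0<M_1<\cdots$, to obtain chains $u^{(i+1)}$ and indices $n_i$ with $v(u^{(i+1)}_{n_i})\ge M_i$. At each step choose $M_i$ larger than $\max_nv(u^{(i)}_n)$ and larger than all the earlier indices $n_0,\dots,n_{i-1}$.

The chains converge termwise to a solution $u$ of (13), and $v(u_n)=v(u_n^{(i)})$ for $n\le M_i$. So all the $u_n$ are nonzero and their valuations are unbounded. The bounds of Lemma 6.4 pass to the limit, so $u_1$ converges on $\mathbb D_r$. ∎
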